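\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{ques*}{Question}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Dimension gaps for hyperbolic Julia sets]{Polynomial dimension gaps for hyperbolic Julia sets of large period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate how close to $2$ the Hausdorff dimension of a hyperbolic Julia set can be. For a hyperbolic postcritically finite polynomial of fixed degree with $n\geq 2$ finite postcritical points, we prove that the difference is at least a constant multiple of $\frac{1}{n\log^2 n}$. The same holds for $z^2+c$ when the critical point escapes in $n$ steps, a case in which the known general bound was exponentially small in $n$. This gives a counterpart for polynomials of a theorem of Burger and Canary on Kleinian groups. We also show that no such bound holds for quadratic rational maps.
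\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a rational map of degree $d\geq 2$, let $J(f)$ be its Julia set, and write $\dim$ for Hausdorff dimension. The map is \emph{hyperbolic} if every critical orbit converges to an attracting cycle, and in this case Sullivan \cite{Sul83} proved that
\[\dim J(f)<2.\]
The inequality is not uniform. By Shishikura \cite{Shi98}, the dimension comes arbitrarily close to $2$ among hyperbolic quadratic polynomials; see also McMullen \cite{McM00}. So one has to ask how complicated a map must be for the \emph{dimension gap} $2-\dim J(f)$ to be small.

For Kleinian groups the corresponding question was answered by Burger--Canary \cite{BC94}. If $\Gamma$ is torsion-free, geometrically finite and of infinite covolume, and $V$ is the volume of the unit neighborhood of its convex core, then its limit set satisfies
\begin{equation}\label{BC}
2-\dim \Lambda(\Gamma)\geq \frac{K}{V^2}
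\end{equation}
for a universal $K>0$. Their proof goes through the bottom of the spectrum of the quotient $3$-manifold, which is not available for iterated maps. Porosity arguments show that the gap is positive for large classes of maps, see Przytycki--Rohde \cite{PR98}, but with constants depending on the map. The Harnack inequalities of Ransford \cite{Ran93} and Astala \cite{Ast94} (see also \cite{FRY23}) are uniform. For $z^2+c$ outside the Mandelbrot set they give a gap of order $2^{-n}$, where $n$ is the time the critical point needs to escape. To our knowledge no bound of the polynomial form \eqref{BC} was known, either for these parameters or for the centers of hyperbolic components.

\begin{definition*}
The \emph{postcritical set} $P\subset\CC$ of a polynomial $f$ is the union of the forward orbits of its finite critical values. If $P$ consists of $n<\infty$ points, we call $f$ \emph{postcritically finite} and set $V(f)=4n\log d$. For $f_c(z)=z^2+c$ with $c$ outside the Mandelbrot set, the \emph{escape time} is the least $n$ with $|f_c^n(0)|>5$.
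\end{definition*}

In this paper we establish the analogue of \eqref{BC} for polynomials, with exponent one up to logarithms.

\begin{theorem}\label{mt-1}
There is a universal constant $K_1>0$ such that every hyperbolic postcritically finite polynomial $f$ satisfies
\[2-\dim J(f)\geq \frac{K_1}{V(f)\log^2 V(f)}.\]
\end{theorem}

In degree two we cover all hyperbolic parameters.

\begin{theorem}\label{mt-2}
There is a universal constant $K_2>0$ with the following properties.
\begin{enumerate}
\item If $f_c$ has an attracting cycle in $\CC$ of period $n$ and multiplier $\lambda$, then
\[2-\dim J(f_c)\geq \frac{K_2\,(1-|\lambda|)}{n\log^2(n+1)}.\]
\item If $f_c$ has escape time $n$, then
\[2-\dim J(f_c)\geq \frac{K_2}{n\log^2(n+1)}.\]
\end{enumerate}
\end{theorem}

The restriction to polynomials is necessary.

\begin{theorem}\label{mt-3}
There is $K_3>0$ such that for every large $n$, some hyperbolic quadratic rational map $R$ with at most $n$ postcritical points satisfies
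\[2-\dim J(R)\leq e^{-K_3n}.\]
\end{theorem}

The proofs of Theorems \ref{mt-1} and \ref{mt-2} take place on the hyperbolic surface $\CC\setminus P$. As in the eigenvalue estimates of Dodziuk--Randol \cite{DR86} and Wu--Xue \cite{WX22}, we cover the thick part by a number of discs proportional to its area, and treat the thin part separately. The main new point concerns orbits which expand very little over long times, as happens near a Siegel parameter. We show that every iterate of $f$ is at most $Cn$-to-one on such orbits (Proposition \ref{mult}). They therefore carry little area.

\subsection*{One open question}
We do not prove that the exponent of $n$ in Theorem \ref{mt-2} is optimal.

\begin{ques*}
Let $\eps_n$ be the smallest dimension gap at a center of a hyperbolic component of the Mandelbrot set of period at most $n$. Does $\log(1/\eps_n)/\log n$ converge, and to what limit?
\end{ques*}

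\noindent By Theorem \ref{mt-1} the upper limit is at most $1$.

\subsection*{Plan of the paper}
Section \ref{sec-prel} contains the notation and some basic estimates. In Section \ref{sec-holes} we find holes in the Julia set near every point outside a certain slow set. Section \ref{sec-slow} treats the orbits which stay in the slow set. Theorems \ref{mt-1} and \ref{mt-2} are proved in Section \ref{sec-proof}, and the maps of Theorem \ref{mt-3} are constructed in Section \ref{sec-ex}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec-prel}
We write $B(z,s)$ for an open Euclidean disc and $|E|$ for the area of a set $E$. The letter $C$ denotes universal constants which may change from line to line. The theorems of Koebe and Bieberbach and the distortion theorem for exterior maps can be found in \cite{Pom92}, and the basic facts of complex dynamics in \cite{CG93}.

\subsection{Two types of polynomials}
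In Sections \ref{sec-prel}--\ref{sec-slow} and in Proposition \ref{porous}, $f$ is of one of the following types.

\emph{Type I.} $f$ is monic, centered, hyperbolic and postcritically finite, of degree $d$, with $n=\#P\geq 2$. Every cycle in $P$ then contains a critical point.

\emph{Type II.} $f=f_c$ has escape time $n\geq 2$. Then $d=2$ and $|c|\leq 5$.

In both cases we put $V=4n\log d$, so that $V\geq \max\{5,2n\}$. Let $J$ be the Julia set, $\sK$ the filled Julia set, and
\[\delta(z)=\dist(z,J),\qquad r(z)=\dist(z,P).\]
The Green function $G=\lim d^{-j}\log^+|f^j|$ is continuous and subharmonic, and $G\circ f=d\cdot G$. By the maximum principle, the components of each set $\{G<t\}$ are simply connected.

For type I, $\sK\subset \overline{B(0,2)}$ has capacity one, so $\log^+(|z|/2)\leq G(z)\leq\log(|z|+2)$. For type II and $|z|\geq5$ we have $\frac45\leq |f(z)/z^2|\leq\frac65$, and hence $|G(z)-\log|z||\leq\log\frac54$. So in both cases
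\begin{equation}\label{green}
|G(z)-\log^+|z||\leq 2,\qquad J\subset B(0,8),\qquad \{G\leq 1\}\subset B(0,21).
\end{equation}
For type II we also get
\begin{equation}\label{typeII}
2^{-n}<G(0)<1,\qquad\text{and therefore}\quad G>2^{-n}\ \text{on } P.
\end{equation}
For type I let $\Psi:\{|\zeta|>1\}\to\CC\setminus\sK$ be the inverse B\"ottcher map, so that $G(\Psi(\zeta))=\log|\zeta|$. Koebe's theorem and the distortion theorem give
\begin{equation}\label{riemann}
\delta(\Psi(\zeta))\geq\tfrac14(|\zeta|-1)|\Psi'(\zeta)|\geq \tfrac14(|\zeta|-1)(1-|\zeta|^{-2}).
\end{equation}

We use the three parameters
\begin{equation}\label{param}
T=n\lceil A\log V\rceil,\qquad m=2^{T/n}\geq V^{A/2},\qquad N=3T\log d.
\end{equation}
Here $A\geq 2$ is a universal constant, which will be required to be large finitely many times. The constants $C$ in Sections \ref{sec-prel}--\ref{sec-slow} do not depend on $A$. Note that $e^{-N}=d^{-3T}$.

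\begin{lemma}\label{trap}
Let $f$ be of type I and $p\in P$. Then $f^T$ has local degree at least $m$ at $p$, and $\delta(p)\geq e^{-CV}$.
\end{lemma}

\begin{proof}
Any $n$ consecutive points of an orbit in $P$ include a whole cycle, and hence a critical point. This proves the first claim.

By \eqref{riemann} we have $\delta\geq \min\{G,1\}^2/C$ outside $\sK$. So there is a radius $s=d^{-2n}/C\leq 1$ such that $G\leq d^{-n}$ on $B(p,s)$ for every $p\in P$. By \eqref{green}, $|f^k(z)-f^k(p)|\leq 42$ on this disc for all $k\leq n$. If $p$ has period $k$, the Schwarz lemma gives $|f^k(z)-p|\leq 42\,|z-p|^2/s^2$. Thus $B(p,s^2/84)$ lies in the Fatou set. For general $p$, the point $f^n(p)$ is periodic and $|f^n(z)-f^n(p)|\leq 42\,|z-p|/s$. Hence $\delta(p)\geq s^3/(42\cdot 84)$.
\end{proof}

\subsection{Thick and thin points}
The set $P$ is closed and discrete, it satisfies $f(P)\subset P$, and it contains the finite critical values of all iterates of $f$. Let $X=\CC\setminus P$, with hyperbolic metric $\rho(z)|dz|$ of curvature $-1$. Then $\rho\leq 2/r$. The map $f^j:\CC\setminus f^{-j}(P)\to X$ is a covering whose domain lies in $X$. So on this domain
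\[\|Df^j(z)\|:=\frac{\rho(f^j(z))\,|(f^j)'(z)|}{\rho(z)}\geq 1.\]

\begin{definition}
A point $y\in X$ is \emph{thick} if there are $p,p'\in P$ with
\[|y-p|=r(y)\quad\text{and}\quad r(y)/10\leq|p-p'|\leq 10\,r(y).\]
Otherwise $y$ is \emph{thin}.
\end{definition}

Comparing $X$ with $\CC\setminus\{p,p'\}$, we see that for thick $y$
\begin{equation}\label{thick}
\rho\geq \frac{1}{C\,r(y)}\quad\text{on } B(y,r(y)/2).
\end{equation}

\begin{lemma}\label{area}
The hyperbolic area of $X\cap B(0,30)$ is at most $Cn$.
\end{lemma}

\begin{proof}
For type II the moduli $|f^j(0)|$, $j\geq n$, grow by a factor at least $4$ at each step. So for both types there is $s\in[30,40]$ such that $r\geq1$ on $\{|z|=s\}$ and $B(0,s)$ contains at most $n+1$ points of $P$. Given $z\in X$, let $\varphi$ be a local inverse of a universal covering $\DD\to X$ with $\varphi(z)=0$. It is univalent on $B(z,r(z))$, so Bieberbach's inequality gives $|\nabla\log\rho(z)|=|\varphi''(z)/\varphi'(z)|\leq 4/r(z)$. Since $\Delta\log\rho=\rho^2$ and the points of $P$ are cusps, Green's formula yields
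\[\int_{B(0,s)}\rho^2=\int_{|z|=s}\partial_\nu\log\rho\,|dz|+2\pi\,\#(P\cap B(0,s))\leq Cn.\qedhere\]
\end{proof}

\subsection{Univalence scales}
For $j\geq 0$ put
\[\sigma_j(z)=\frac{r(f^j(z))}{|(f^j)'(z)|}\quad\text{if } f^j(z)\notin P,\]
and $\sigma_j(z)=0$ otherwise. Then $\sigma_0=r$, and whenever $\sigma_j(z)>0$ we have
\begin{equation}\label{chain}
\sigma_{j+k}(z)=\frac{\sigma_k(f^j(z))}{|(f^j)'(z)|}.
\end{equation}

\begin{lemma}\label{sigma}
For all $j,k\geq0$ the following hold.
\begin{enumerate}
\item $f^j$ is injective on $B(z,\sigma_j(z)/4)$.
\item $\sigma_{j+k}\leq 4\sigma_j$.
\item $\sigma_j$ is $5$-Lipschitz on $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=f^j(z)\notin P$, and let $g$ be the inverse branch of $f^j$ on $B(w,r(w))$ with $g(w)=z$. Its image contains $B(z,\sigma_j(z)/4)$ by Koebe's theorem, which proves (1). The image avoids $f^{-j}(P)\supset P$, so
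\[\sigma_j(z)\leq 4\dist(z,f^{-j}(P))\leq 4\sigma_0(z).\]
Together with \eqref{chain} this proves (2). It also shows that $\sigma_j$ is continuous on $\CC$. Finally $\sigma_j\circ g=r\,|g'|$ and $|g''(w)|\leq 4|g'(w)|/r(w)$. Hence $|\nabla\sigma_j|\leq5$ almost everywhere, and (3) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Holes in the Julia set}\label{sec-holes}
We begin with a length--area estimate. Estimates of this kind occur in the work of Jones--Makarov \cite{JM95} on H\"older domains, and of Nazarov--Polterovich--Sodin \cite{NPS05} on positivity sets of harmonic functions.

\begin{lemma}\label{ray}
If $G(y)\geq e^{-N}$ and $s>0$, then $B(y,s)$ contains a set of area at least $s^2/(CN)$ on which $\delta\geq s/(CN)$.
\end{lemma}

\begin{proof}
The claim is clear if $B(y,s/4)$ misses $J$. By \eqref{green} it is also clear if $s>100$. In the remaining case $B(y,s)\subset B(0,133)\subset\{G<7\}$. We first find a path $\gamma$ from $B(y,s/4)$ to $\{G\geq7\}$ with
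\begin{equation}\label{qh}
\int_\gamma\frac{|dw|}{\delta(w)}\leq L,\qquad\text{where } L=CN\geq1.
\end{equation}
For type I take the external ray from $y$ to the level $G=7$. By \eqref{riemann} the integral is at most $4(N+7)$.

For type II put $h_i=3\cdot2^iG(0)$ for $i\in\Z$. The logarithm of the B\"ottcher coordinate identifies $\{G>G(0)\}$ with a flat half-cylinder of circumference $2\pi$ and height function $G$. The set $P$ has one point at each height $2^iG(0)$, $i\geq1$. Suppose $i\geq0$ and $h_i<7$. Any point at height $h_i$ can be joined to the height $h_{i+1}$ by a path of flat length at most $2h_i$, staying at distance at least $h_i/10$ from $P$ and from the boundary. Indeed, it suffices to move sideways by at most $h_i/10$ and then straight up. By Koebe's theorem this path has length at most $C$ in the metric $|dw|/\dist(w,J\cup P)$. By Koebe's theorem again, its lifts under iterates of $f$ have length at most $C$ in the metric $|dw|/\delta(w)$. So for every $i\in\Z$ with $h_i<7$, every point of $\{G=h_i\}$ is joined to $\{G=h_{i+1}\}$ by a path of length at most $C$ in the latter metric. Since $B(y,s/4)$ meets $J$, it meets a level $h_i\in(G(y)/2,G(y)]$. Concatenating at most $CN$ paths gives \eqref{qh}.

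The part of $\gamma$ where $\delta<s/(8L)$ has Euclidean length at most $s/8$. So for a set of $t\in(s/4,s/2)$ of measure at least $s/8$, the circle $|w-y|=t$ contains a point of $\gamma$ with $\delta\geq s/(8L)$. Each such circle contains an arc of length $s/(8L)$ on which $\delta\geq s/(16L)$. Integrating in $t$ finishes the proof.
\end{proof}

The next lemma supplies points to which Lemma \ref{ray} applies.

\begin{lemma}\label{dich}
Let $s>0$ and $\sigma_j(y)\leq s/8$. Then either $B(y,s/2)$ misses $J$, or $G\geq d^{-j-T}$ at some point of $B(y,s)$.
\end{lemma}

\begin{proof}
Suppose that the second alternative fails. Then $f^j$ maps $B(y,s)$ into a component $H$ of $\{G<d^{-T}\}$. Let $w=f^j(y)$, let $p\in P$ be a point nearest to $w$, and let $\varphi:H\to\DD$ be a Riemann map with $\varphi(w)=0$. The Schwarz lemma gives
\[|(\varphi^{-1})'(0)|\geq s\,|(f^j)'(y)|\geq 8|w-p|.\]
By Koebe's theorem, either $p=w$ or $H\supset B(w,2|w-p|)$. In both cases $p\in H$ and $|\varphi(p)|\leq\frac12$. In view of \eqref{typeII}, $f$ is of type I.

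For $z\in B(y,s/2)$ we have $|\varphi(f^j(z))|\leq\frac12$. So the pseudo-hyperbolic distance from $\varphi(f^j(z))$ to $\varphi(p)$ is at most $\frac45$. The function $f^T-f^T(p)$ is bounded by $42$ on $H$, and it vanishes to order at least $m$ at $p$. Therefore
\[|f^{j+T}(z)-f^T(p)|\leq 42\,(4/5)^m.\]
For large $A$ the right side is less than $\delta(f^T(p))$, by \eqref{param} and Lemma \ref{trap}. Hence $z\notin J$.
\end{proof}

\begin{definition}
The \emph{slow set} $\sS$ consists of the thick points $y$ such that
\[\sigma_{2T}(y)>r(y)/32\qquad\text{and}\qquad G<e^{-N}\ \text{on } B(y,r(y)/4).\]
\end{definition}

\begin{proposition}\label{holes}
Let $z\in\CC$ and $t>0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma_0(z)\leq t$;
\item[(b)] $t\leq\sigma_j(z)$ and $\sigma_{j+2T}(z)\leq t/32$ for some $j\geq 0$;
\item[(c)] $t=\sigma_j(z)$ and $f^j(z)\notin\sS$ for some $j\geq 0$.
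\end{enumerate}
Then $B(z,Ct)$ contains a set of area at least $t^2/(CN)$ on which $\delta\geq t/(CN)$.
\end{proposition}

\begin{proof}
In case (a) apply Lemma \ref{dich} to $B(z,8t)$ with $j=0$. The first alternative gives the claim at once, and the second gives it by Lemma \ref{ray}.

In cases (b) and (c) put $y=f^j(z)$ and $s=t\,|(f^j)'(z)|\leq r(y)$. We claim that there is a path $\gamma$ from $y$ to a point $y'$, of length at most $7s$ and at distance at least $s/2$ from $P$, such that
\begin{equation}\label{anchor}
B(y',s/8)\cap J=\emptyset\qquad\text{or}\qquad G(y')\geq e^{-N}.
\end{equation}
In case (b) we have $\sigma_{2T}(y)\leq s/32$ by \eqref{chain}. So Lemma \ref{dich} provides $y'\in B(y,s/4)$, and we let $\gamma$ be a segment. In case (c) we have $s=r(y)$. If $y$ is thick, then either (b) holds or $G(y')\geq e^{-N}$ for some $y'\in B(y,s/4)$, and the claim follows again. Suppose that $y$ is thin, and choose $p\in P$ with $|y-p|=s$. The annulus $\{s/10\leq|w-p|\leq10s\}$ misses $P$. Apply Lemma \ref{dich} to $B(p,4s)$ with $j=0$. In the first alternative take $y'=y$. In the second, the maximum principle gives $y'$ with $|y'-p|=4s$ and $G(y')\geq d^{-T}$. We join $y$ to $y'$ by an arc of $\{|w-p|=s\}$ followed by a radial segment. This proves the claim.

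By \eqref{anchor} and Lemma \ref{ray}, there is $E\subset B(y',s/16)$ with $|E|\geq s^2/(CN)$ and $\delta\geq s/(CN)$ on $E$. Continue the inverse branch $g$ of $f^j$ with $g(y)=z$ along $\gamma$. The continuation is univalent on each disc of radius $s/2$ centered on $\gamma$. Apply Koebe's distortion theorem a bounded number of times. It shows that $|g'|$ is comparable to $|g'(y)|=t/s$ on the concentric discs of radius $s/4$. So the final branch satisfies $g(E)\subset B(z,Ct)$ and $|g(E)|\geq t^2/(CN)$. Since $J$ is completely invariant, Koebe's theorem also gives $\delta\geq t/(CN)$ on $g(E)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Slow orbits}\label{sec-slow}
In this section we assume that $\sS\neq\emptyset$. For $y\in\sS$ the disc $B(y,r(y)/1600)$ lies in $B(0,21)$. By \eqref{thick} it has hyperbolic area at least $1/C$. So Vitali's covering lemma and Lemma \ref{area} give points $y_1,\dots,y_M\in\sS$ such that
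\[\sS\subset D_1\cup\dots\cup D_M,\qquad D_\ell=\overline{B(y_\ell,r(y_\ell)/320)},\qquad M\leq Cn.\]
Lemma \ref{sigma} shows that on $D_\ell$ we have $\sigma_{2T}\geq r(y_\ell)/64$, and then $\sigma_j\geq r(y_\ell)/256$ for all $j\leq 2T$. Hence
\begin{equation}\label{bdry}
f^j(D_\ell)\subset X\quad\text{and}\quad\int_{\partial D_\ell}\frac{|dz|}{\sigma_j(z)}<2\pi\qquad(0\leq j\leq 2T).
\end{equation}
We take $A$ so large that $M\leq T$ and $M(M+1)\leq m$. For $0\leq i\leq M$ set
\[U_i=\bigcup_{k=0}^i\bigcup_{\ell=1}^M f^k(D_\ell)\subset X.\]
Then $U_i\cup f(U_i)\subset U_{i+1}$ for $i<M$.

\begin{lemma}\label{loops}
Every loop in $U_M$ is contractible in $X$.
\end{lemma}

\begin{proof}
For type II we have $U_M\subset\{G<2^{-n}\}$. The components of the latter set are simply connected, and they miss $P$ by \eqref{typeII}.

For type I it suffices to join each $p\in P$ to $\infty$ by an arc missing $U_M$. Indeed, the union of these arcs with $\infty$ is a compact connected subset of the sphere containing $P$, so its complementary components are simply connected subsets of $X$.

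Let $q=f^T(p)$. For all but finitely many $\theta$, the open ray $\Gamma_\theta=\{q+te^{i\theta}:t>0\}$ misses $P$. By Lemma \ref{trap} it then has at least $m$ disjoint lifts under $f^T$ running from $p$ to $\infty$. Let $\nu(\theta)$ be the number of triples $(k,\ell,z)$ with $0\leq k\leq M$, $z\in\partial D_\ell$ and $f^{T+k}(z)\in\Gamma_\theta$. The mean of $\nu$ over $\theta\in[0,2\pi]$ is
\[\frac1{2\pi}\sum_{k,\ell}\int_{\partial D_\ell}|d\arg(f^{T+k}-q)|\leq\frac1{2\pi}\sum_{k,\ell}\int_{\partial D_\ell}\frac{|dz|}{\sigma_{T+k}(z)}<M(M+1)\leq m,\]
where we used \eqref{bdry}. So for some $\theta$ one of these lifts meets none of the curves $f^k(\partial D_\ell)$. The lift is connected and unbounded. Since $f^k$ is open, the boundary of the compact set $f^k(D_\ell)$ lies in $f^k(\partial D_\ell)$. Hence the lift misses $U_M$.
\end{proof}

For $k\geq0$ let
\[\sS_k=\{y:\ y,f(y),\dots,f^k(y)\in\sS\}.\]
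The important feature of the next bound is that it does not depend on $k$.

\begin{proposition}\label{mult}
For every $k\geq 0$, the map $f^k$ is at most $M$-to-one on $\sS_k$.
\end{proposition}

\begin{proof}
For $x,x'\in U_0$ write $x\sim_i x'$ if they are joined by a path in $U_i$. The equivalence relations $\sim_0,\dots,\sim_M$ become coarser as $i$ grows, and $\sim_0$ has at most $M$ classes. So there is $i<M$ for which $\sim_i$ and $\sim_{i+1}$ coincide. This $i$ has two properties.

First, suppose that $x\sim_i x'$ and $f(x),f(x')\in U_0$. Then $f(x)\sim_{i+1}f(x')$, and therefore $f(x)\sim_if(x')$.

Second, suppose that $x\sim_i x'$ and $f(x)=f(x')$. A path from $x$ to $x'$ in $U_i$ is mapped to a loop in $U_M$, which is contractible in $X$ by Lemma \ref{loops}. Since $f$ is a covering over $X$, we get $x=x'$.

Now let $x,x'\in\sS_k\cap D_\ell$ with $f^k(x)=f^k(x')$. The first property gives $f^j(x)\sim_if^j(x')$ for all $j\leq k$. The second gives $x=x'$, by downward induction on $j$. So $f^k$ is injective on each of the $M$ sets $\sS_k\cap D_\ell$.
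\end{proof}

We also need to know that slow orbits do expand. Any polynomial rate is enough, because only its logarithm enters the final estimate.

\begin{lemma}\label{expand}
If $y\in\sS$ and $f^T(y)\in\sS$, then $\|Df^T(y)\|\geq 1+\frac{1}{Cn^2}$.
\end{lemma}

\begin{proof}
Let $\psi:\DD\to X$ be a universal covering with $\psi(0)=y$. Let $t$ be the largest number such that $\psi$ maps $B(0,t)$ injectively into $B(0,30)$. The disc $B(0,t)$ has hyperbolic area $4\pi t^2/(1-t^2)$, so Lemma \ref{area} gives $1-t\geq1/(Cn)$. Put $t'=(1+t)/2$. We claim that
\begin{equation}\label{hit}
f^T(\psi(\zeta_0))\in P\quad\text{for some }\zeta_0\in B(0,t').
\end{equation}

Suppose not. Let $w=f^T(y)$, and let $p,p'\in P$ witness that $w$ is thick. For any $q\in P$ there is $q'\in\{p,p'\}$ with
\[|w-q|/40\leq|q'-q|\leq12|w-q|.\]
Indeed, take $q'=p$ if $|w-q|\geq2r(w)$, and otherwise take the one of $p,p'$ farther from $q$. The function $h_q=(f^T\circ\psi-q)/(q'-q)$ omits $0$ and $1$ on $B(0,t')$, and $\frac1{12}\leq|h_q(0)|\leq40$. Schottky's theorem \cite{Ahl38} states that a holomorphic function $h$ on $\DD$ omitting $0$ and $1$ satisfies
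\[\log|h(\zeta)|\leq(7+\log^+|h(0)|)\,\frac{1+|\zeta|}{1-|\zeta|}.\]
Applied to $h_q$ and $1/h_q$, it gives $|\log|h_q||\leq Cn$ for $|\zeta|\leq(t+t')/2$. The gradient estimate for harmonic functions then gives
\begin{equation}\label{schottky}
|h_q'/h_q|\leq Cn^2\qquad\text{for }|\zeta|\leq t.
\end{equation}

Choosing $q\in P$ with $|q|\leq5$, we get $|f^T\circ\psi|\leq e^{Cn}$ on $\overline{B(0,t)}$. So for large $A$,
\[G\circ\psi\leq Cn\,d^{-T}<d^{-n}\qquad\text{on }\overline{B(0,t)}.\]
In particular $\psi$ maps this closed disc into $B(0,21)$. Since $t$ is maximal and $\psi$ is locally injective, $\psi$ is not injective on the closed disc. Since $\psi$ is open and injective in the interior, it identifies boundary points only. The chord between two identified points therefore projects to a Jordan curve $\gamma$ which is not contractible in $X$. So $\gamma$ surrounds a point $p_0\in P$, and $G(p_0)<d^{-n}$ by the maximum principle. By \eqref{typeII}, $f$ is of type I. By Lemma \ref{trap} and the argument principle, $f^T(\gamma)$ winds at least $m$ times around $q=f^T(p_0)$. By \eqref{schottky} it winds at most $Cn^2$ times. This is impossible for large $A$, so \eqref{hit} holds.

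Note that $\zeta_0\neq0$, because $w\notin P$. The number $\|Df^T(y)\|$ is the ratio at $0$ of the hyperbolic densities of $\DD\setminus\psi^{-1}(f^{-T}(P))$ and $\DD$. The first domain lies in $\DD\setminus\{\zeta_0\}$. With $\tau=-\log|\zeta_0|\geq 1/(Cn)$, we obtain
\[\|Df^T(y)\|\geq\frac{1-|\zeta_0|^2}{2|\zeta_0|\log(1/|\zeta_0|)}=\frac{\sinh\tau}{\tau}\geq1+\frac{\tau^2}{6}.\qedhere\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{mt-1} and \ref{mt-2}}\label{sec-proof}
From now on $A$ is fixed, so that $T\leq N\leq CV\log V$. The following statement is a quantitative form of weak porosity, a notion due to Vasin and to Anderson--Lehrb\"ack--Mudarra--V\"ah\"akangas; see \cite{ALMV}.

\begin{proposition}\label{porous}
For every $z_0\in J$ and $t>0$, the disc $B(z_0,Ct)$ contains a set of area at least $t^2/(CN)$ on which $\delta\geq tV^{-C}$.
\end{proposition}

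\begin{proof}
If $\sigma_0(z_0)\leq t$, use Proposition \ref{holes}(a). Otherwise there is $j$ with $\sigma_j(z_0)>t\geq\sigma_{j+1}(z_0)$, because $\sigma_j(z_0)\to0$ by hyperbolicity. Then $\sigma_{j+2T}(z_0)\leq4t$. If $\sigma_j(z_0)\geq128t$, use Proposition \ref{holes}(b) at the scale $128t$. So we may assume that $t<\sigma_j(z_0)<128t$. Let $B_0=B(z_0,t/10)$. By Lemma \ref{sigma}, $f^j$ is injective on $B_0$, and
\[t/2<\sigma_j<129t\quad\text{on }B_0.\]

Put $E_k=\{z\in B_0:f^j(z)\in\sS_k\}$. By Proposition \ref{mult}, $f^{j+k}$ is at most $Cn$-to-one on $E_k$. We change variables, and then use \eqref{thick} and Lemma \ref{area}:
\begin{equation}\label{key}
\int_{E_k}\frac{1}{\sigma_{j+k}^2}=\int_{E_k}\frac{|(f^{j+k})'|^2}{(r\circ f^{j+k})^2}\leq Cn\int_{\sS}\frac1{r^2}\leq Cn^2.
\end{equation}
The product $r\rho$ is comparable to $1$ at thick points. So \eqref{chain} and Lemma \ref{expand} give, for $z\in E_k$,
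\[\sigma_{j+k}(z)\leq \frac{C\sigma_j(z)}{\|Df^k(f^j(z))\|}\leq Ct\Big(1+\frac1{Cn^2}\Big)^{-\lfloor k/T\rfloor}.\]
Inserting this in \eqref{key}, we find an integer $k_0$ with $1\leq k_0\leq V^C$ and $|E_{k_0}|\leq|B_0|/4$. By \eqref{key} again, for every $\eps>0$,
\[\sum_{k<k_0}|\{z\in E_k:\sigma_{j+k}(z)<\eps t\}|\leq Ck_0n^2\eps^2t^2.\]
The right side is at most $|B_0|/4$ for a suitable $\eps=V^{-C}$. Remove these sets and $E_{k_0}$ from $B_0$. The remaining set $F$ satisfies $|F|\geq|B_0|/2$.

For $z\in F$ let $k\leq k_0$ be the least index with $f^{j+k}(z)\notin\sS$, and put $t_z=\sigma_{j+k}(z)$. We claim that
\[\eps t/128\leq t_z\leq 516\,t.\]
The upper bound follows from Lemma \ref{sigma}(2). The lower bound is clear if $k=0$. If $k\geq1$, then $z\in E_{k-1}$, so $\sigma_{j+k-1}(z)\geq\eps t$. Moreover $y=f^{j+k-1}(z)$ is slow, and hence
\[\frac{t_z}{\sigma_{j+k-1}(z)}=\frac{\sigma_1(y)}{r(y)}\geq\frac{\sigma_{2T}(y)}{4r(y)}>\frac1{128}.\]
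This proves the claim.

By Proposition \ref{holes}(c), each disc $B(z,Ct_z)$ with $z\in F$ contains a set of area at least $t_z^2/(CN)$ on which $\delta\geq\eps t/(CN)$. Vitali's lemma gives a disjoint subfamily of these discs with $\sum t_z^2\geq|F|/C\geq t^2/C$. The union of the corresponding sets has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-1}]
If $n=1$, then $f$ is conjugate to $z^d$ and $\dim J=1$. Otherwise $f$ is affinely conjugate to a polynomial of type I. We give the argument for both types at once.

Let $Q$ be a square of side $s$. We claim that $Q$ contains a set of area at least $\alpha s^2$ on which $\delta\geq sV^{-C}$, where $\alpha=1/(CN)$. This is clear if the concentric disc of radius $s/4$ misses $J$. If that disc contains a point $z_0\in J$, apply Proposition \ref{porous} with $Ct=s/4$.

Divide $Q$ into $b^2$ equal squares, where $b=\lceil 2V^C\rceil$. Those which meet the above set miss $J$, and there are at least $\alpha b^2$ of them. Start with a square of side $16$ containing $J$ and repeat the subdivision $k$ times. We find that $J$ is covered by at most $((1-\alpha)b^2)^k$ squares of side $16b^{-k}$. Therefore
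\begin{equation}\label{final}
2-\dim J\geq\frac{\alpha}{\log b}\geq\frac{1}{CN\log V}\geq\frac1{CV\log^2V}.
\end{equation}
This is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-2}]
(1) By the theorem of Douady and Hubbard (see \cite{CG93}), the multiplier maps the hyperbolic component containing $c$ conformally onto $\DD$. Let $c_0$ be its center, so that $f_{c_0}$ has $n$ postcritical points. The Julia set moves holomorphically over the component. By S{\l}odkowski's extension theorem \cite{Slo91}, $J(f_c)$ is the image of $J(f_{c_0})$ under a $K$-quasiconformal map of the plane, with $K=\frac{1+|\lambda|}{1-|\lambda|}$. Astala's distortion theorem \cite{Ast94} then gives
\[\frac1{\dim J(f_c)}-\frac12\geq\frac1K\Big(\frac1{\dim J(f_{c_0})}-\frac12\Big).\]
Both Julia sets are connected, so both dimensions lie in $[1,2]$. Hence
\[2-\dim J(f_c)\geq\tfrac14(1-|\lambda|)\,(2-\dim J(f_{c_0})),\]
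and we conclude by Theorem \ref{mt-1}.

(2) For $n\geq2$ this is \eqref{final} for type II. If $n=1$, then $|c|>5$. The Julia set lies in the closed disc of radius $s=\frac12+(\frac14+|c|)^{1/2}$ about $0$, so its points satisfy $|z|^2\geq|c|-s>2$. Thus $|f_c'|>2\sqrt2$ on $J$, and $\dim J\leq\log2/\log(2\sqrt2)<1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A rational example}\label{sec-ex}
In this section we prove Theorem \ref{mt-3}. Consider the maps
\[R_a(z)=1+\frac{a}{z^2}.\]
Their critical points are $0$ and $\infty$, and $0\mapsto\infty\mapsto1\mapsto1+a$. The map $R_{-2}$ is the Latt\`es map with orbifold signature $(2,4,4)$; see \cite{Mil06}. That is,
\[R_{-2}(\Theta(u))=\Theta((1+i)u),\]
where $\Theta:\CC\to\widehat\CC$ is the quotient map for the group generated by $u\mapsto iu$ and the translations in $\Z[i]$, and $\Theta(0)=-1$.

\begin{lemma}\label{centers}
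For every large $j$ there is $a_j$ with $|a_j+2|\leq C4^{-j}$ such that both critical points of $R_{a_j}$ lie in one cycle, of length at most $j+3$.
\end{lemma}

\begin{proof}
For $a$ near $-2$ let $\beta(a)$ be the fixed point near $-1$, and let $\mu(a)$ be its multiplier. Then $\mu(-2)=-4$ and $\beta'(-2)=\frac15$. Let $\Phi_a:\CC\to\widehat\CC$ be the Poincar\'e function, defined by $\Phi_a(0)=\beta(a)$, $\Phi_a'(0)=1$ and $R_a(\Phi_a(w))=\Phi_a(\mu(a)w)$. It depends holomorphically on $a$. Write $1+a=\Phi_a(\xi(a))$ with $\xi(-2)=0$. Then $\xi'(-2)=\frac45$. For $a=-2+(-4)^{-j}w$ we get
\[R_a^j(1+a)=\Phi_a(\mu(a)^j\xi(a))\longrightarrow\Phi_{-2}(4w/5)\qquad(j\to\infty),\]
locally uniformly in $w$. Up to a linear change of $w$, the limit is $\Theta(w^{1/4})$, so it has a zero. Hurwitz's theorem gives $a_j$ with $R_{a_j}^j(1+a_j)=0$ and $|a_j+2|\leq C4^{-j}$.
\end{proof}

\begin{lemma}\label{ifs}
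There is $\Lambda>1$ such that $\dim J(R_a)\geq2-C2^{-k}$ whenever $k$ is large and $|a+2|\leq\Lambda^{-k}$.
\end{lemma}

\begin{proof}
Let $S_\eta$ be the open square $(\eta,\frac12-\eta)^2\subset\CC$. The square $S_0$ is a fundamental domain for $\Theta$, and $R_{-2}^{2k}(\Theta(u))=\Theta(2^ku)$. Fix $\eta=2^{-k}/4$ and divide $S_0$ into $4^k$ open squares of side $2\eta$. Exactly $(2^k-2)^2$ of them lie in $S_{2\eta}$. For each such square $Q$ there is a similarity $g_Q:S_0\to Q$ of ratio $2^{-k}$ with $R_{-2}^{2k}\circ\Theta\circ g_Q=\Theta$.

For $|a+2|\leq1$ the map $R_a(z)$ is uniformly Lipschitz in $a$ and $z$ for the spherical metric. So $R_a^{2k}$ is within $C^k|a+2|$ of $R_{-2}^{2k}$. The branch points of $\Theta$ in $\overline{S_0}$ are the corners, with local degrees at most $4$. Hence for $v\in S_{\eta/2}$, the inverse of $\Theta|_{S_0}$ is defined and $C\eta^{-3}$-Lipschitz on the spherical disc of radius $\eta^4/C$ about $\Theta(v)$. If $\Lambda$ is large and $|a+2|\leq\Lambda^{-k}$, it follows that
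\[R_a^{2k}(\Theta(g_Q(v)))=\Theta(v+e_Q(v))\qquad(v\in S_{\eta/2}),\]
where $e_Q$ is holomorphic and $|e_Q|\leq\eta^3$. By Cauchy's estimate, $|e_Q'|\leq 8\eta^2$ on $S_{5\eta/8}$. By Rouch\'e's theorem, $v\mapsto v+e_Q(v)$ has a holomorphic inverse near $\overline{S_\eta}$ with values in $S_{5\eta/8}$.

Compose this inverse with $g_Q$. We get a contraction $\tilde g_Q:\overline{S_\eta}\to Q\subset S_\eta$ such that $R_a^{2k}\circ\Theta\circ\tilde g_Q=\Theta$ and
\[|\tilde g_Q(v)-\tilde g_Q(v')|\geq\frac{|v-v'|}{2^k+1}.\]
These contractions have disjoint compact images. By the standard lower bound for such systems \cite[Chapter 9]{Fal90}, their limit set has dimension at least
\[\frac{2\log(2^k-2)}{\log(2^k+1)}\geq2-C2^{-k}.\]
Its image under $\Theta$ has the same dimension. Repelling periodic points of $R_a$ are dense in this image, so it lies in $J(R_a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-3}]
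Let $R=R_{a_j}$ with $j=n-3$. By Lemma \ref{centers}, $R$ is hyperbolic and has at most $n$ postcritical points. Lemma \ref{ifs} applies with $k=\lfloor n/C\rfloor$. It gives $2-\dim J(R)\leq e^{-K_3n}$ for all large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahl38}
L.~V. Ahlfors.
\newblock An extension of Schwarz's lemma.
\newblock {\em Trans. Amer. Math. Soc.}, 43:359--364, 1938.

\bibitem{ALMV}
T.~C. Anderson, J.~Lehrb\"ack, C.~Mudarra, and A.~V. V\"ah\"akangas.
\newblock Weakly porous sets and Muckenhoupt $A_p$ distance functions.
\newblock arXiv:2209.06284.

\bibitem{Ast94}
K.~Astala.
\newblock Area distortion of quasiconformal mappings.
\newblock {\em Acta Math.}, 173:37--60, 1994.

\bibitem{BC94}
M.~Burger and R.~D. Canary.
\newblock A lower bound on $\lambda_0$ for geometrically finite hyperbolic $n$-manifolds.
\newblock {\em J. Reine Angew. Math.}, 454:37--57, 1994.

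\bibitem{CG93}
L.~Carleson and T.~W. Gamelin.
\newblock {\em Complex dynamics}.
\newblock Springer, New York, 1993.

\bibitem{DR86}
J.~Dodziuk and B.~Randol.
\newblock Lower bounds for $\lambda_1$ on a finite-volume hyperbolic manifold.
\newblock {\em J. Differential Geom.}, 24:133--139, 1986.

\bibitem{Fal90}
K.~Falconer.
\newblock {\em Fractal geometry: mathematical foundations and applications}.
\newblock Wiley, Chichester, 1990.

\bibitem{FRY23}
A.~Fuhrer, T.~Ransford, and M.~Younsi.
\newblock Holomorphic motions, dimension, area and quasiconformal mappings.
\newblock arXiv:2302.07743.

\bibitem{JM95}
P.~W. Jones and N.~G. Makarov.
\newblock Density properties of harmonic measure.
\newblock {\em Ann. of Math.}, 142:427--455, 1995.

\bibitem{McM00}
C.~T. McMullen.
\newblock Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps.
\newblock {\em Comment. Math. Helv.}, 75:535--593, 2000.

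\bibitem{Mil06}
J.~Milnor.
\newblock On Latt\`es maps.
\newblock In {\em Dynamics on the Riemann sphere}, pages 9--43. Eur. Math. Soc., Z\"urich, 2006.

\bibitem{NPS05}
F.~Nazarov, L.~Polterovich, and M.~Sodin.
\newblock Sign and area in nodal geometry of Laplace eigenfunctions.
\newblock {\em Amer. J. Math.}, 127:879--910, 2005.

\bibitem{Pom92}
Ch.~Pommerenke.
\newblock {\em Univalent functions}.
\newblock Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{PR98}
F.~Przytycki and S.~Rohde.
\newblock Porosity of Collet--Eckmann Julia sets.
\newblock {\em Fund. Math.}, 155:189--199, 1998.

\bibitem{Ran93}
T.~J. Ransford.
\newblock Variation of Hausdorff dimension of Julia sets.
\newblock {\em Ergodic Theory Dynam. Systems}, 13:167--174, 1993.

\bibitem{Shi98}
M.~Shishikura.
\newblock The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets.
\newblock {\em Ann. of Math.}, 147:225--267, 1998.

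\bibitem{Slo91}
Z.~S{\l}odkowski.
\newblock Holomorphic motions and polynomial hulls.
\newblock {\em Proc. Amer. Math. Soc.}, 111:347--355, 1991.

\bibitem{Sul83}
D.~Sullivan.
\newblock Conformal dynamical systems.
\newblock In {\em Geometric dynamics}, Lecture Notes in Math. 1007, pages 725--752. Springer, Berlin, 1983.

\bibitem{WX22}
Y.~Wu and Y.~Xue.
\newblock Optimal lower bounds for first eigenvalues of Riemann surfaces for large genus.
\newblock {\em Amer. J. Math.}, 144:1087--1114, 2022.

\end{thebibliography}

\end{document}
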